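\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setenumerate{label={\normalfont(\roman*)}}
\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Nfin}{N^{\mathrm{fin}}}
\newcommand{\Ninf}{N^{\mathrm{inf}}}

\begin{document}

\title[Edge-connectivity for real capacities and all cardinals]{Edge-connectivity and tree-structure\\for real capacities and all cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every connected graph with arbitrary positive real edge capacities, one canonical nested set of minimum cuts that decomposes the graph into its $\kappa$-edge-connected pieces for all positive real numbers and all infinite cardinals~$\kappa$ at once.
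\end{abstract}

\maketitle

\section{Introduction}

\noindent The minimum cuts of a finite graph may cross in complicated ways, but Gomory and Hu~\cite{GH} showed that one can choose a minimum cut for every pair of vertices so that the chosen cuts fit together like the edges of a tree.
Elbracht, Kurkofka and Teegen~\cite{EKT} proved a canonical theorem of this kind for arbitrary connected graphs: there is an isomorphism-invariant nested set of bonds which efficiently distinguishes the $k$-edge-connected pieces for all $k\in\N\cup\{\infty\}$.
Related results appear in~\cite{DD,Dunwoody,Joo,Kurkofka,Pitz,TW}.

All the cuts in that theorem are finite. It therefore treats every infinitely edge-connected graph as a single piece, and it does not apply to graphs with real edge capacities, where a minimum cut can have infinitely many edges and yet finite capacity.
Here we remove both restrictions. The following definitions extend those of~\cite{EKT}.

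Graphs may have parallel edges, but no loops. A \emph{network} is a connected graph $G=(V,E)$ of any cardinality with a function $c\colon E\to\R_{>0}$. The \emph{capacity} of a set $F\subseteq E$ is
\[
c(F):=\begin{cases}\sum_{e\in F}c(e)&\text{if this sum is finite,}\\ |F|&\text{otherwise.}\end{cases}
\]
So capacities are real numbers or infinite cardinals, and we order them in the obvious way. A connected graph without capacities is viewed as a network with $c\equiv1$; then $c(F)=|F|$ for all~$F$.

A vertex \emph{lives in} a set $A\subseteq V$ if it belongs to~$A$, an end lives in $A$ if each of its rays has a tail in~$G[A]$, and a set of vertices and ends lives in $A$ if all its elements do.
A cut \emph{distinguishes} two such objects if they live in different sides of it, and it does so \emph{efficiently} if no cut of smaller capacity distinguishes them.
Two cuts are \emph{nested} if some side of the first is included in some side of the second. A \emph{bond} is a minimal non-empty cut.

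Let $\kappa$ be a positive real number or an infinite cardinal. Call a vertex or end \emph{$\kappa$-stable} if it lives in a side of every cut of capacity less than~$\kappa$.
On the $\kappa$-stable vertices and ends, not being distinguished by such a cut is an equivalence relation. Its classes are the \emph{$\kappa$-edge-blocks} of~$G$, and the $\kappa$-edge-blocks for all $\kappa$ together are its \emph{edge-blocks}.
Vertices are always $\kappa$-stable. If $c\equiv1$ and $\kappa\le\aleph_0$, then so are all ends, and we recover exactly the edge-blocks of~\cite{EKT}.

\begin{mainresult}\label{thm:main}
Every network has a nested set $N$ of bonds such that every two edge-blocks which are efficiently distinguished by some cut are efficiently distinguished by a bond in~$N$.
\end{mainresult}

\noindent An efficient cut exists for any two disjoint edge-blocks if both contain a vertex, and for any two disjoint edge-blocks whatsoever if $c$ is integer-valued (Lemma~\ref{lem:reps}).
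Hence $N$ contains a minimum cut for every pair of vertices, and in a graph without capacities it efficiently distinguishes all disjoint edge-blocks, for all cardinals simultaneously.
Moreover, our sets $N=N(G)$ retain both of the extra features obtained in~\cite{EKT}:
\begin{enumerate}
\item They are \emph{canonical}: every capacity-preserving isomorphism $G\to G'$ maps $N(G)$ onto~$N(G')$.
\item For each real $k>0$, the set $N_k$ of all bonds in $N$ of capacity less than $k$ is the set of fundamental cuts of a tree-cut decomposition of $G$ into its $k$-edge-blocks.
\end{enumerate}

The restriction to stable ends is necessary: without it Theorem~\ref{thm:main} fails, even if $c\equiv1$ and canonicity is not required (Example~\ref{ex:stable}).
Property~(ii) already fails for $k=\aleph_0$, by~\cite[\S4.3]{EKT}. If we give up efficiency, however, canonical tree-cut decompositions exist for larger cardinals too:

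\begin{mainresult}\label{thm:tcd}
Let $\kappa$ be a positive real number or a regular uncountable cardinal. Every network has a tree-cut decomposition into its $\kappa$-edge-blocks whose fundamental cuts form a canonical set of bonds of capacity less than~$\kappa$.
\end{mainresult}

\noindent For $\kappa=\aleph_\omega$ this is false, even without canonicity (Example~\ref{ex:singular}).

The closest earlier results are the following.
For $c\equiv1$ and $\kappa\le\aleph_0$, Theorem~\ref{thm:main} is \cite[Theorem~1]{EKT}, which can also be derived from the work of Dicks and Dunwoody~\cite{DD}.
Dunwoody~\cite{Dunwoody} constructed canonical structure trees for positive integer capacities; there, too, all the cuts are finite.
For real capacities, Jo\'o~\cite[\S2]{Joo} found a nested set containing a minimum cut for every pair of vertices, provided that the network is countable and all these minima are finite. His set is not canonical, and ends are not considered. He also obtained a Gomory--Hu tree when the total capacity is finite.
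Theorem~\ref{thm:main} is a common generalisation of \cite[Theorem~1]{EKT} and Jo\'o's theorem on nested cuts in networks.
For graphs without capacities, Kurkofka~\cite{Kurkofka} found tree-cut decompositions into $\aleph_0$-edge-blocks with finite fundamental cuts, and Pitz~\cite[\S2.3]{Pitz} remarked that this extends to any one regular cardinal. These decompositions are in general neither canonical nor efficient.

Most of our work concerns cuts of finite capacity. The proof in~\cite{EKT} minimises crossing numbers, which are finite because every edge lies in only finitely many bonds of any given finite size.
This breaks down for real capacities. If two vertices are joined by independent paths $P_1,P_2,\ldots$ of length two, and both edges of $P_n$ have capacity~$2^{-n}$, then every edge lies in continuum many minimum cuts between these vertices, and such a cut can cross continuum many others.
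We replace finiteness by compactness in the $\ell^1$-metric, and crossing numbers by a transfinite sequence of isomorphism-invariant path counts.
The cuts of infinite capacity are then supplied by a short explicit construction.

Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} with property~(i).
Property~(ii) and Theorem~\ref{thm:tcd} are proved in Section~\ref{sec:tcd}.
Section~\ref{sec:examples} gives examples that limit further extensions of Theorem~\ref{thm:main}.

\section{Tools and terminology}\label{sec:tools}

\noindent For standard notions we follow~\cite{Diestel}; in particular, ends are vertex-ends. The letter $G$ always stands for a network $(V,E)$ with capacities~$c$, and isomorphisms of networks preserve capacities.
An edge set of finite capacity has only finitely many edges of capacity at least~$\varepsilon$, for each $\varepsilon>0$, and so it is countable. Thus, for uncountable~$\kappa$, we have $c(F)<\kappa$ if and only if $|F|<\kappa$.
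A \emph{$\kappa$-class} is a non-empty set of the form $\beta\cap V$, where $\beta$ is a $\kappa$-edge-block.

\begin{lemma}\label{lem:reps}
Let $\beta,\beta'$ be disjoint edge-blocks, $x\in\beta$ and $y\in\beta'$. Then there is a $\kappa$ such that $x$ and $y$ are $\kappa$-stable and distinguished by a cut of capacity less than~$\kappa$.
A cut distinguishes $\beta$ and $\beta'$ efficiently if and only if it distinguishes $x$ and $y$ efficiently.
Such a cut exists if $c$ is integer-valued or $x,y\in V$.
\end{lemma}

\begin{proof}
Let $\beta$ be a $\kappa$-edge-block and $\beta'$ a $\kappa'$-edge-block, with $\kappa\le\kappa'$ say. Since $y$ is $\kappa$-stable and not in~$\beta$, some cut of capacity less than $\kappa$ distinguishes $x$ and~$y$. Each of $\beta,\beta'$ lives in a side of every cut of capacity less than~$\kappa$, so such a cut distinguishes $\beta$ and $\beta'$ if and only if it distinguishes $x$ and~$y$. This proves the first two assertions.

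If $c$ is integer-valued, or if no cut of finite capacity distinguishes $x$ and~$y$, then the capacities to be minimised are cardinals, and the minimum exists. In the remaining case, $x$ and $y$ are vertices and the infimum is a real number~$\lambda$. For real $t>\lambda$, the sets $A$ with $x\in A$, $y\notin A$ and $c(E(A,V\setminus A))\le t$ form a non-empty closed subset of the compact space~$2^V$. These subsets form a chain, so some $A$ lies in all of them.
\end{proof}

\subsection{Cuts, bonds and lobes}

For $A\subseteq V$ we write $\delta(A)$ for the cut $E(A,V\setminus A)$, and we count $\delta(\emptyset)=\emptyset$ as a cut. As $G$ is connected, a cut determines its two sides, and a non-empty cut is a bond if and only if both sides are connected. Cuts that are not nested \emph{cross}. Since $\delta(A)\sd\delta(B)=\delta(A\sd B)$, the symmetric difference of two cuts is a cut.

To avoid a clash with edge-blocks, we refer to the usual blocks of a graph as its \emph{lobes}. Two distinct edges lie in the same lobe if and only if they lie on a common cycle, where two parallel edges count as a cycle.
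An edge set is a cut if and only if it meets every cycle in an even number of edges. Consequently, if $L$ is a lobe of~$G$, then
\begin{equation}\label{eq:lobe}
\text{every cut of $L$ is a cut of $G$, and every cut of $G$ meets $E(L)$ in a cut of $L$.}
\end{equation}
In particular, every bond lies in a single lobe.

The next lemma is folklore. Its last assertion is essentially an observation of Dirac; see~\cite[\S2.1]{Pitz}. Pitz also uses it to reduce to countable lobes.

\begin{lemma}\label{lem:paths}
Let $\kappa$ be a regular infinite cardinal, and let $H$ be a graph in which every two vertices can be separated by fewer than $\kappa$ edges. Then, for all vertices $u,v$ and all $n\in\N$, fewer than $\kappa$ paths of length at most $n$ join $u$ to~$v$. If $\kappa$ is uncountable, then every lobe of $H$ has fewer than $\kappa$ edges.
\end{lemma}

\begin{proof}
We apply induction on~$n$. The cases $n=0$ and $u=v$ are trivial. Otherwise, let $F$ be a set of fewer than $\kappa$ edges that separates $u$ from~$v$. Every $u$--$v$ path of length at most $n$ consists of an edge of~$F$, with endvertices $x$ and $y$ say, together with a $u$--$x$ path and a $y$--$v$ path of lengths less than~$n$. By induction and regularity, there are fewer than $\kappa$ ways to choose these.

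If $\kappa$ is uncountable, it follows that there are fewer than $\kappa$ paths from $u$ to $v$ in total. When $u$ and $v$ are the endvertices of an edge, these paths cover all the edges of its lobe.
\end{proof}

We call a network \emph{finitely separable} if every two vertices are distinguished by a cut of finite capacity.

\begin{corollary}\label{cor:orbits}
Let $L$ be a lobe of a finitely separable network, and let $e\in E(L)$. Then $L$ is countable, and the group of all automorphisms of the network $L$ that fix $e$ has only finite orbits on $E(L)$ and on~$V(L)$.
\end{corollary}

\begin{proof}
Countability is Lemma~\ref{lem:paths} for $\kappa=\aleph_1$. Every edge $f$ of $L$ lies on a path $P\subseteq L$ between the endvertices of~$e$. Let $\varepsilon$ be the least capacity of an edge of~$P$, and let $H$ be the spanning subgraph of $L$ formed by the edges of capacity at least~$\varepsilon$. An automorphism that fixes $e$ maps $P$ to a path in $H$ with the same length and the same two endvertices. By Lemma~\ref{lem:paths} for $\kappa=\aleph_0$, there are only finitely many such paths. So $f$ and its endvertices have finite orbits.
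\end{proof}

\subsection{Points}

It is convenient to treat vertices and ends alike. A \emph{point} of $G$ is an ultrafilter on~$V$. A cut $\delta(A)$ \emph{separates} two points if $A$ belongs to exactly one of them. Note that $F\sd F'$ separates two points if and only if exactly one of the cuts $F,F'$ does.

For points $p,q$ let $\cA(p,q)$ be the set of all cuts of finite capacity that separate $p$ and~$q$ and have minimum capacity subject to this. This set may be empty. For cuts of finite capacity we put
\[
d(F,F'):=c(F\sd F'),
\]
which defines a metric.

\begin{lemma}\label{lem:near}
Let $F\in\cA(p,q)$, and let $F'$ be a cut of finite capacity with $d(F,F')<c(F)$. Then $c(F')\ge c(F)$, and if equality holds then $F'\in\cA(p,q)$.
\end{lemma}

\begin{proof}
The cut $F\sd F'$ has too small a capacity to separate $p$ and~$q$. So $F'$ separates them.
\end{proof}

\subsection{Key tool}

A non-empty cut of finite capacity is \emph{irreducible} if it is not the symmetric difference of two cuts of smaller capacity. This is a variant of the thin cuts of Dicks and Dunwoody~\cite{DD}.
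Every $F\in\cA(p,q)$ is irreducible, because one of any two cuts with symmetric difference $F$ separates $p$ and~$q$.
Every irreducible cut $F$ is a bond, because a cut $F'$ with $\emptyset\ne F'\subsetneq F$ would give $F=F'\sd(F\setminus F')$.
By~\eqref{eq:lobe}, a cut of a lobe is irreducible in that lobe if and only if it is irreducible in~$G$.

The following lemma is our substitute for the fact that an edge lies in only finitely many bonds of a given finite size; see~\cite{TW} or \cite[Lemma~2.1]{EKT}.

\begin{lemma}\label{lem:compact}
Let $G$ be finitely separable and $k\in\R$. Let $F_0,F_1,\ldots$ be irreducible cuts of capacity at most $k$ that share an edge~$e$. Then some subsequence converges in the metric $d$ to a cut of finite capacity that contains~$e$.
\end{lemma}

\begin{proof}
All the $F_n$ lie in the lobe of~$e$, which is countable. Passing to a subsequence, we may assume that every edge lies either in all but finitely many $F_n$ or in only finitely many. Let $F$ be the set of edges of the first kind. Then $e\in F$. Any given cycle meets $F$ in the same edges as it meets $F_n$ for large~$n$, so $F$ is a cut. Every finite subset of $F$ lies in some~$F_n$, so $c(F)\le k$.

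Put $a_n:=c(F\setminus F_n)$ and $b_n:=c(F_n\setminus F)$. As $c(F)$ is finite, $a_n\to0$. For large $n$ we thus have $a_n<c(e)\le c(F\cap F_n)$, and therefore
\[
c(F\sd F_n)=a_n+b_n<c(F\cap F_n)+b_n=c(F_n).
\]
Since $F_n=F\sd(F\sd F_n)$ is irreducible, this forces $c(F)\ge c(F_n)$, that is, $a_n\ge b_n$. Hence $d(F,F_n)\le 2a_n\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent We choose the bonds of finite capacity and those of infinite capacity independently, and then check that the two choices are compatible.

\subsection{Bonds of finite capacity}

The goal of this subsection is the following result.

\begin{theorem}\label{thm:finite}
Every network $G$ has a canonical nested set $\Nfin$ of bonds of finite capacity that meets every non-empty set $\cA(p,q)$. For each $k\in\R$, every edge lies in only finitely many bonds in $\Nfin$ of capacity at most~$k$.
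\end{theorem}

Until we come to the proof of Theorem~\ref{thm:finite}, we assume that $G$ is finitely separable.
We shall select cuts from each $\cA(p,q)$ by breaking ties. Using a tie-breaker to force nestedness is an idea of Robertson and Seymour~\cite{GMX}. Ours has to be invariant under isomorphisms, and it has to attain its minimum on every non-empty $\cA(p,q)$, although these sets need not be compact.

A \emph{type} is an isomorphism class of pairs $(L,S)$, where $L$ is a countable network and $\emptyset\ne S\subseteq E(L)$. There are only continuum many types. We fix one well-ordering $\prec$ of them, the same for all~$G$, in which the \emph{edge types}, those with $|S|=1$, come first.
A \emph{path type} is a type in which $S$ is the edge set of a finite path; this includes the edge types.
If a non-empty set $S\subseteq E$ lies in a lobe $L$ of~$G$, then the type \emph{of}~$S$ is the class of $(L,S)$. By Corollary~\ref{cor:orbits}, this assigns a type to every edge, to every bond, and to every non-trivial path that lies in a lobe.

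For a path type $\tau$ and a cut $F$ of finite capacity, let $n_\tau(F)$ be the number of paths of type $\tau$ in $G$ whose endvertices lie in different sides of~$F$. These are the paths of type $\tau$ that have an odd number of edges in~$F$.

\begin{lemma}\label{lem:count}
For every path type $\tau$, the function $n_\tau$ takes finite values and is continuous with respect to~$d$. If $F$ is a bond, then $n_\tau(F)$ depends only on the type of~$F$.
\end{lemma}

\begin{proof}
We first show that an edge $e$ lies on only finitely many paths of type~$\tau$. Let $P$ be one of them, and let $L$ be the lobe of~$e$. Every other one has the form $\gamma(P)$ for an automorphism $\gamma$ of $L$ with $\gamma(f)=e$ for some $f\in E(P)$. For fixed~$f$, any two such automorphisms differ by one that fixes~$e$. So by Corollary~\ref{cor:orbits} they yield only finitely many images of~$P$.

The least capacity of an edge on a path of type $\tau$ is a number $\varepsilon>0$ that depends only on~$\tau$. Since $F$ has only finitely many edges of capacity at least~$\varepsilon$, the number $n_\tau(F)$ is finite. If $d(F,F')<\varepsilon$, then $F$ and $F'$ have the same edges of capacity at least~$\varepsilon$, so $n_\tau(F)=n_\tau(F')$. Finally, if $F$ is a bond, then all the paths counted by $n_\tau(F)$ lie in the lobe of~$F$, which gives the last assertion.
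\end{proof}

The \emph{rank} of a cut $F$ of finite capacity is the family $\rho(F)=(\rho_\tau(F))_\tau$ of integers, indexed by the path types, where
\[
\rho_\tau(F):=\begin{cases}-n_\tau(F)&\text{if $\tau$ is an edge type,}\\ \phantom{-}n_\tau(F)&\text{otherwise.}\end{cases}
\]
We add such families coordinatewise and compare them at the $\prec$-first coordinate in which they differ. This is a linear order compatible with addition.
The negative coordinates will ensure that cuts of least rank exist, and the other coordinates will make these cuts nested.

\begin{lemma}\label{lem:exists}
Every non-empty set $\cA=\cA(p,q)$ has an element of least rank.
\end{lemma}

\begin{proof}
Let $r$ be the capacity of the cuts in~$\cA$. Among all the edges of all these cuts, choose an edge $e$ whose type $\sigma$ is $\prec$-least, and let $L$ be its lobe. Let $\cK$ be the set of all subsets of $E(L)$ that contain $e$ and have the same type as some element of~$\cA$. Then $\cK$ is non-empty, and its elements are irreducible cuts of $G$ of capacity~$r$.

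We claim that $(\cK,d)$ is compact. By Lemma~\ref{lem:compact}, every sequence in $\cK$ has a subsequence $(F_n)$ that converges to a cut $F$ with $e\in F$. Clearly $F\subseteq E(L)$ and $c(F)=r$. Pick $n$ with $d(F,F_n)<r$, and an isomorphism $\varphi$ from $L$ to a lobe of $G$ such that $\varphi(F_n)\in\cA$. By~\eqref{eq:lobe}, $\varphi(F)$ is a cut of~$G$. It has capacity $r$ and distance less than $r$ from~$\varphi(F_n)$, so $\varphi(F)\in\cA$ by Lemma~\ref{lem:near}. Hence $F\in\cK$, as claimed.

By recursion along $\prec$ we define a decreasing family of non-empty compact sets $\cK_\tau\subseteq\cK$, one for each path type~$\tau$. The set $\cK\cap\bigcap_{\tau'\prec\tau}\cK_{\tau'}$ is compact and non-empty, and we let $\cK_\tau$ consist of those of its elements at which the continuous function $\rho_\tau$ is smallest. By compactness there is a cut in all the~$\cK_\tau$, and this cut has least rank in~$\cK$. Let $F^*\in\cA$ have the same type as this cut, and hence the same rank.

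Now consider any $F\in\cA$. If $F$ has an edge of type~$\sigma$, then an isomorphism from the lobe of $F$ to $L$ maps this edge to~$e$, and so it maps $F$ to an element of~$\cK$. Thus $\rho(F^*)\le\rho(F)$.
Otherwise $\rho_\sigma(F^*)<0=\rho_\sigma(F)$. All types $\tau\prec\sigma$ are edge types, and they satisfy $\rho_\tau(F^*)=0=\rho_\tau(F)$ by the choice of~$\sigma$. So $\rho(F^*)<\rho(F)$ in this case.
\end{proof}

To see that cuts of least rank are nested, we need a strict form of submodularity.

\begin{lemma}\label{lem:strict}
Let $F=\delta(X)$ and $F'=\delta(Y)$ be crossing bonds of finite capacity, and put $Z:=X\cap Y$ and $Z':=V\setminus(X\cup Y)$. Then
\[
c(\delta(Z))+c(\delta(Z'))\le c(F)+c(F').
\]
If equality holds, then $\rho(\delta(Z))+\rho(\delta(Z'))<\rho(F)+\rho(F')$.
\end{lemma}

\begin{proof}
Call a pair of vertices \emph{diagonal} if one lies in $X\setminus Y$ and the other in $Y\setminus X$. A diagonal pair is distinguished by both of $F,F'$ and by neither of $\delta(Z),\delta(Z')$. Every other pair is distinguished by as many of $F,F'$ as of $\delta(Z),\delta(Z')$.
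Summing over the edges gives the inequality for the capacities, with equality if and only if no edge joins a diagonal pair. Summing over the paths of a type $\tau$ gives
\begin{equation}\label{eq:sub}
n_\tau(\delta(Z))+n_\tau(\delta(Z'))\le n_\tau(F)+n_\tau(F'),
\end{equation}
with equality if and only if no path of type $\tau$ joins a diagonal pair.

Suppose that no edge joins a diagonal pair. Then \eqref{eq:sub} is an equality for all edge types, so it suffices to show that it is strict for some path type. Since $F$ and $F'$ cross, each of the connected graphs $G[X]$ and $G-X$ contains an edge of~$F'$. The first of these edges has an endvertex $x\in X\setminus Y$, and the second has an endvertex $y\in Y\setminus X$. Both edges lie in the lobe of the bond~$F'$. This lobe contains an $x$--$y$ path, and \eqref{eq:sub} is strict for its type.
\end{proof}

\begin{lemma}\label{lem:nested}
If $F$ has least rank in $\cA(p,q)$ and $F'$ has least rank in $\cA(s,t)$, then $F$ and $F'$ are nested.
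\end{lemma}

\begin{proof}
Suppose that they cross. We shall choose sides $X$ of $F$ and $Y$ of~$F'$ so that, with $Z$ and $Z'$ as in Lemma~\ref{lem:strict},
\begin{equation}\label{eq:corners}
\delta(Z)\text{ separates $p$ and $q$,}\quad\text{and}\quad\delta(Z')\text{ separates $s$ and $t$.}
\end{equation}

Assume first that $F'$ separates $p,q$ and $F$ separates $s,t$. Then $c(F)=c(F')$, so both cuts lie in both $\cA(p,q)$ and $\cA(s,t)$, and they have the same rank. We may therefore replace $(s,t)$ by $(p,q)$. Choose $X,Y\in p$. Then $Z\in p$ and $Z'\in q$, which gives~\eqref{eq:corners}.

Otherwise we may assume, by symmetry, that $F'$ does not separate $p$ and~$q$. Let $Y$ be its side that belongs to both $p$ and~$q$. Exactly one of $s,t$ contains~$Y$, say~$s$. Let $X$ be the side of $F$ that does not belong to~$t$. Then $Z$ belongs to exactly one of $p,q$, while $Z'$ belongs to $t$ but not to~$s$. Again \eqref{eq:corners} holds.

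By~\eqref{eq:corners} we have $c(\delta(Z))\ge c(F)$ and $c(\delta(Z'))\ge c(F')$, and by Lemma~\ref{lem:strict} both are equalities. Thus $\delta(Z)\in\cA(p,q)$ and $\delta(Z')\in\cA(s,t)$. But then $\rho(\delta(Z))\ge\rho(F)$ and $\rho(\delta(Z'))\ge\rho(F')$, contrary to the second part of Lemma~\ref{lem:strict}.
\end{proof}

Call a cut \emph{optimal in} $\cA(p,q)$ if it has least rank in $\cA(p,q)$ and, subject to this, $\prec$-least type. Call it \emph{optimal} if it is optimal in some $\cA(p,q)$. The purpose of this last tie-break is the following lemma.

\begin{lemma}\label{lem:locfin}
For each $k\in\R$, every edge lies in only finitely many optimal cuts of capacity at most~$k$.
\end{lemma}

\begin{proof}
Suppose that an edge~$e$, with endvertices $u,v$ and lobe~$L$, lies in distinct cuts $F_0,F_1,\ldots$ of capacity at most~$k$, where $F_n$ is optimal in~$\cA(p_n,q_n)$. By Lemma~\ref{lem:compact} we may assume that $d(F_m,F_n)<c(e)$ for all $m,n$. Applying Lemma~\ref{lem:near} in both directions, we find that all the $F_n$ have the same capacity, and that $F_m\in\cA(p_n,q_n)$ for all $m,n$. By optimality, they all have the same rank and the same type.

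Hence there are automorphisms $\gamma_n$ of $L$ with $\gamma_n(F_n)=F_0$. As $F_0$ has only finitely many edges of capacity~$c(e)$, there are $m\ne n$ such that $\gamma_m$ and $\gamma_n$ agree on $e$ and on~$u$. Then $\gamma:=\gamma_n^{-1}\gamma_m$ fixes $e$ and $u$ and maps $F_m$ to~$F_n$.
Let $X_m,X_n\subseteq V(L)$ be the sides of $F_m,F_n$ in $L$ that contain~$u$, so that $\gamma(X_m)=X_n$. Both contain $u$ and avoid~$v$. Since $F_m$ and $F_n$ are nested by Lemma~\ref{lem:nested}, one of $X_m,X_n$ includes the other. Every orbit $O\subseteq V(L)$ of $\gamma$ is finite by Corollary~\ref{cor:orbits}, and it satisfies $|X_m\cap O|=|X_n\cap O|$. Therefore $X_m=X_n$, which contradicts $F_m\ne F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $G$ is finitely separable, let $\Nfin$ be the set of all optimal cuts. These are irreducible, and hence bonds. The set is canonical, because isomorphisms map points to points and preserve capacities, types and ranks. Lemmas~\ref{lem:exists}, \ref{lem:nested} and~\ref{lem:locfin} give its other properties.

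In general, let $\tilde G$ arise from $G$ by identifying each $\aleph_0$-class to a single vertex and deleting loops, keeping all other edges with their capacities. Let $\pi\colon V\to V(\tilde G)$ be the projection. No cut of finite capacity splits an $\aleph_0$-class. So $G$ and $\tilde G$ have the same cuts of finite capacity, with sides corresponding under~$\pi$, and they agree on which of these are bonds and which are nested. In particular, $\tilde G$ is finitely separable. Every point $p$ of $G$ defines a point $\tilde p:=\{\,A\mid\pi^{-1}(A)\in p\,\}$ of~$\tilde G$, and $\cA(p,q)=\cA(\tilde p,\tilde q)$. Since every isomorphism $G\to G'$ induces an isomorphism $\tilde G\to\tilde G'$, the set $\Nfin(G):=\Nfin(\tilde G)$ is as required.
\end{proof}

\subsection{Bonds of infinite capacity}

From now on $G$ is arbitrary again. For a regular uncountable cardinal $\kappa$ we put
\[
M_\kappa:=\{\,\delta(C)\mid C\text{ is the vertex set of a component of $G-X$ for some $\kappa$-class $X$}\,\}.
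\]
This set is canonical, and any two vertices in different $\kappa$-classes are distinguished by one of its elements.

\begin{lemma}\label{lem:M}
Every element of $M_\kappa$ is a bond with fewer than $\kappa$ edges, and it is nested with every bond of $G$ that has fewer than $\kappa$ edges.
\end{lemma}

\begin{proof}
Let $X$ be a $\kappa$-class and $C$ the vertex set of a component of $G-X$. Let $H$ arise from $G$ by identifying each $\kappa$-class to a single vertex and deleting loops. Every cut of $G$ with fewer than $\kappa$ edges is a cut of~$H$, so $H$ satisfies the premise of Lemma~\ref{lem:paths}.
In~$H$, all the edges of $\delta(C)$ join the vertex $X$ to the image of~$C$, which is connected and avoids~$X$. Hence any two of them lie on a common cycle of~$H$. Thus $\delta(C)$ lies in one lobe of~$H$, and $|\delta(C)|<\kappa$.

It follows that $X$ lies in one component of $G-\delta(C)$, and this component avoids~$C$. All the components of $G-X$ other than $G[C]$ send an edge to~$X$. So $G-C$ is connected, and $\delta(C)$ is a bond.

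Finally, every bond with fewer than $\kappa$ edges has a side $B$ that avoids~$X$. As $G[B]$ is connected, either $B\subseteq C$ or $B\subseteq V\setminus C$.
\end{proof}

With respect to these cuts, stable ends behave like vertices:

\begin{lemma}\label{lem:ends}
Let $\lambda$ be an infinite cardinal and $\omega$ a $\lambda^+$-stable end. Then some vertex lives in the same side as $\omega$ of every cut of capacity at most~$\lambda$.
\end{lemma}

\begin{proof}
Let $R$ be a ray in~$\omega$. If a tail of $R$ lies in one $\lambda^+$-class, then any vertex of this class will do. Suppose not. Then $V(R)$ has a partition into two infinite sets $U,W$ such that no $\lambda^+$-class meets both. Indeed, if some class meets $R$ in an infinite set, take this set as~$U$; otherwise infinitely many classes meet~$R$, and we assign them to $U$ and $W$ alternately.

For $u\in U$ and $w\in W$ choose a set $A_{uw}\subseteq V$ that contains $u$ but not $w$ and satisfies $|\delta(A_{uw})|\le\lambda$. Then $A:=\bigcup_{u\in U}\bigcap_{w\in W}A_{uw}$ includes $U$ and avoids~$W$. The cut $\delta(A)$ lies in the union of the countably many cuts $\delta(A_{uw})$, so it has at most $\lambda$ edges. But $\omega$ lives in neither of its sides, a contradiction.
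\end{proof}

It remains to put the two constructions together.

\begin{proof}[Proof of Theorem~\ref{thm:main} and property~\textup{(i)}]
Let $\Nfin$ be given by Theorem~\ref{thm:finite}. Let $\Ninf$ consist of all the bonds $F$ whose capacity $\lambda$ is infinite and which lie in $M_{\lambda^+}$.
By Lemma~\ref{lem:M}, every $F\in\Ninf$ is nested with all bonds of capacity at most~$c(F)$. So $\Nfin\cup\Ninf$ is nested. Let $N$ be the set of those of its elements that efficiently distinguish some two edge-blocks. Then $N$ is a canonical nested set of bonds.

Let $\beta,\beta'$ be edge-blocks that are efficiently distinguished by a cut, of capacity $\lambda$ say. Pick $x\in\beta$ and $y\in\beta'$. By Lemma~\ref{lem:reps}, $x$ and $y$ are $\kappa$-stable for some $\kappa>\lambda$, and it suffices to find a bond of capacity $\lambda$ in $\Nfin\cup\Ninf$ that distinguishes them.

Suppose that $\lambda$ is real. If $x$ is a vertex, let $p$ be the principal ultrafilter at~$x$. If $x$ is an end, let $p$ be an ultrafilter that contains the vertex sets of all the tails of one of its rays. Either way, $p$ contains every set in which $x$ lives. Define $q$ from $y$ in the same manner. By stability, a cut of capacity at most $\lambda$ separates $p$ and $q$ if and only if it distinguishes $x$ and~$y$. So $\cA(p,q)$ is the non-empty set of cuts that efficiently distinguish $x$ and~$y$, and $\Nfin$ meets it.

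Suppose now that $\lambda$ is infinite. Then $x$ and $y$ are $\lambda^+$-stable, so by Lemma~\ref{lem:ends} we may assume that they are vertices. They lie in different $\lambda^+$-classes, so some $F\in M_{\lambda^+}$ distinguishes them. Lemma~\ref{lem:M} gives $c(F)\le\lambda$. By the minimality of $\lambda$ we have $c(F)=\lambda$, and $F\in\Ninf$.
\end{proof}

\section{From nested bonds to tree-cut decompositions}\label{sec:tcd}

\noindent A \emph{tree-cut decomposition}~\cite{Wollan} of $G$ consists of a tree $T$ and disjoint, possibly empty \emph{parts} $X_t\subseteq V$, one for each node~$t$, whose union is~$V$. Deleting an edge of $T$ splits the parts into two families. The cut between their unions is the \emph{fundamental cut} of that edge, and as in~\cite{EKT} we require both unions to be non-empty. We speak of a decomposition \emph{into the $\kappa$-edge-blocks} if the non-empty parts are the $\kappa$-classes.

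The next lemma is a version of a standard construction that goes back to Dunwoody~\cite{Dunwoody79}.

\begin{lemma}\label{lem:tree}
Let $M$ be a nested set of bonds such that every edge of $G$ lies in only finitely many of them. Then $M$ is the set of fundamental cuts of a tree-cut decomposition in which two vertices share a part if and only if no bond in $M$ distinguishes them.
\end{lemma}

\begin{proof}
Fix a vertex~$r$. Let $\cS$ consist of $V$ and, for each bond in~$M$, its side that avoids~$r$. As $M$ is nested, any two sets in $\cS$ are disjoint or comparable. The sets in $\cS$ that contain a given vertex $v$ form a finite chain, because only finitely many bonds in $M$ meet a fixed $r$--$v$ path.

Join each $A\in\cS\setminus\{V\}$ to the least set in $\cS$ that properly includes it. This defines a tree $T$ on $\cS$ with root~$V$, in which the descendants of $A$ are its proper subsets in~$\cS$. Let $X_A$ be the set of vertices for which $A$ is the least set in $\cS$ containing them. The parts at $A$ and its descendants have union~$A$, so the edge from $A$ to its parent has fundamental cut~$\delta(A)$. Two vertices share a part if and only if they lie in the same sets of~$\cS$.
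\end{proof}

\begin{proof}[Proof of property~\textup{(ii)} and Theorem~\ref{thm:tcd}]
For real $k>0$ we have $N_k\subseteq\Nfin$. So by Theorem~\ref{thm:finite} we may apply Lemma~\ref{lem:tree} to~$N_k$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:reps}, two vertices are distinguished by a bond in $N_k$ if and only if they lie in different $k$-classes. This proves~(ii), and Theorem~\ref{thm:tcd} for real~$\kappa$.

For regular uncountable $\kappa$ we use the canonical set~$M_\kappa$. By Lemma~\ref{lem:M} it is a nested set of bonds of capacity less than~$\kappa$, and it distinguishes two vertices if and only if they lie in different $\kappa$-classes. If an edge lies in the cut $\delta(C)$ defined by a $\kappa$-class~$X$, then one of its endvertices lies in $X$ and determines~$X$, and the other then determines~$C$. So every edge lies in at most two bonds of~$M_\kappa$, and Lemma~\ref{lem:tree} applies.
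\end{proof}

In particular, suppose that the minimum cuts between vertices have capacities bounded by a real number, as happens when the weighted degrees are bounded. For large real $k$ we then obtain a canonical analogue of a Gomory--Hu tree: each part has at most one vertex, and every two vertices are efficiently distinguished by a fundamental cut.

The assumption of regularity cannot be dropped from Theorem~\ref{thm:tcd}.

\begin{example}\label{ex:singular}
Let $V$ be a set of $\aleph_1$ infinite binary sequences. Join two of them by $\aleph_{n+1}$ parallel edges, where $n$ is the length of their longest common initial segment, and let $c\equiv1$. The sequences with a given initial segment of length $m\ge1$ form a side of a cut with at most $\aleph_m$ edges. So all the $\aleph_\omega$-classes are singletons.

A cut with at most $\aleph_m$ edges cannot distinguish two sequences that agree in their first $m$ entries. Hence there are only countably many cuts with fewer than $\aleph_\omega$ edges. On the other hand, a tree-cut decomposition with $\aleph_1$ non-empty parts has uncountably many fundamental cuts: root it at a node with a non-empty part, and note that the edges from the other such nodes to their parents induce distinct cuts. So every tree-cut decomposition into the $\aleph_\omega$-edge-blocks has a fundamental cut with $\aleph_\omega$ edges.
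\end{example}

\section{Limits of Theorem~\ref{thm:main}}\label{sec:examples}

\noindent With real capacities, two edge-blocks need not have an efficient cut at all. This is the reason for the proviso in Theorem~\ref{thm:main}, which makes no claim about such pairs.

\begin{example}
Give the $n$th edge of a ray the capacity $1+1/n$. The first vertex and the end lie in different $3$-edge-blocks. The capacities of the cuts that distinguish them have infimum~$1$, which is not attained.
\end{example}

Next, ends that are not stable cannot be included, whether the cuts have infinite or finite capacity.

\begin{example}\label{ex:stable}
Take disjoint rays $R=x_0x_1\ldots$ and $R'=y_0y_1\ldots$ and two more vertices $a,b$. Join each of $x_n,y_n$ by $\aleph_1$ parallel edges to $a$ if $n$ is even, and to $b$ if $n$ is odd. Let $c\equiv1$. The only countable cut that distinguishes $a$ and $b$ is $F:=E(R)\cup E(R')$. The two rays lie in different ends, which are distinguished by $\delta(V(R))$, and hence efficiently by some cut. But every cut that distinguishes these ends has a tail of $R$ in one side and a tail of $R'$ in the other, so it crosses~$F$.

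For an example with finite capacities, take the two-way infinite ladder. Give capacity $1$ to every edge of its two rails, and give the rungs capacities with sum~$1/2$. The set of all rungs is the only cut that efficiently distinguishes the endvertices of a rung. The two ends are efficiently distinguished by cuts of capacity~$2$, but every cut that distinguishes them crosses the set of rungs.
\end{example}

Finally, Jo\'o~\cite[\S2]{Joo} proves his non-canonical theorem in an abstract setting. It holds for every symmetric submodular function $f\colon2^W\to[0,\infty]$ on a countable set $W$ that vanishes exactly at $\emptyset$ and~$W$, is lower semicontinuous along monotone sequences, and allows any two elements to be separated by a set of finite value. In this generality there is no canonical solution, so our use of the underlying graph cannot be avoided.

\begin{example}
Let $W:=\Z\cup\{\ast\}$. Put $f(\emptyset)=f(W)=0$, and for all other $A\subseteq W$ let
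\[
f(A):=1+\bigl|\{\,n\in\Z\mid\text{exactly one of $n,n+1$ lies in $A$}\,\}\bigr|.
\]
This is the cut function of a double ray on $\Z$ with one additional hyperedge~$W$, and it has all the properties listed above. It is invariant under the translations and reflections of~$\Z$, extended to fix~$\ast$. If a bipartition of $W$ separates $0$ from $1$ with minimum value, then its side avoiding $\ast$ is a half-line of~$\Z$. An invariant set containing this bipartition also contains those with the sides $\{\,n\mid n\le0\,\}$ and $\{\,n\mid n\ge0\,\}$, and these two cross.
\end{example}

\end{document}
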